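\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{{}^{b^k}\!H}
\newcommand{\bO}{{}^{b^k}\Omega}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{A Short Proof of Scott's Theorems on $b^k$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott computed the cohomology of a $b^k$-manifold. He used it to show that a positively oriented Poisson structure on a compact surface, vanishing to order $k$ along a given curve, is determined by its residue and its regularized volume. We give short, self-contained proofs of both theorems by writing the polar terms of a closed form as differentials of singular potentials. The Poisson isomorphism is the time-one map of a single explicit flow, and no normal form is needed.
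\end{abstract}

\maketitle

\section{Introduction}

In Melrose's $b$-calculus \cite{melrose}, forms with a logarithmic pole along the boundary of a manifold become smooth sections of a bundle, and the Mazzeo--Melrose theorem computes their cohomology. Guillemin, Miranda and Pires \cite{gmp} replaced the boundary by a hypersurface $Z\subseteq M$ and used these forms to recast Radko's classification \cite{radko} of stable Poisson structures on surfaces. Scott \cite{scott} extended the theory to poles of order $k$. He constructed a canonical isomorphism, the \emph{Liouville--Laurent decomposition}
\begin{equation}\label{LL}
\bH^p(M)\cong H^p(M)\oplus\big(H^{p-1}(Z)\big)^k,\qquad
[\omega]\mapsto([\omega_{\sm}],[\alpha_{-1}],\dots,[\alpha_{-k}]).
\end{equation}
His paper culminates in a classification \cite[Theorem 7.5]{scott}: on a compact oriented surface, a positively oriented Poisson structure of $b^k$-type is determined up to isomorphism by the first two of these classes. We reprove both results in full, using no result of \cite{scott}.

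The only proof of the classification for general $k$ that we know is the original one. It runs Moser's argument \cite{moser} with $b^k$-vector fields. Their flows preserve all $k+1$ classes in Equation \ref{LL}, so the two structures must first be moved into one cohomology class. This takes a diffeomorphism that matches their jets, a preliminary use of Moser's theorem, a polynomial change of variable constructed by induction, and two asymptotic computations that follow $[\omega_{\sm}]$ through these changes \cite[5.7, 7.3, 7.4]{scott}. We observe that all of this preparation can be dropped if the Moser field is only asked to be tangent to $Z$. The primitive in Moser's equation may then have an arbitrary pole of order $k-1$, and every polar term except the residue has such a primitive:
\begin{equation}\label{idea}
\frac{dy}{y^i}\wedge\alpha=d\left(\frac{y^{1-i}}{1-i}\,\alpha\right)\qquad(2\le i\le k,\ \ d\alpha=0).
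\end{equation}

Section 2 recalls the definitions. In Section 3 we split the complex of $b^k$-forms by Taylor's formula, and we show by comparing two singular primitives that the resulting isomorphism is canonical and natural. No exact sequence, induction on $k$, or regularized integral enters this argument. In Section 4, Stokes' theorem identifies our isomorphism with Scott's. In Section 5 we prove the classification. That proof needs only Propositions \ref{split} and \ref{volume}.

Several ingredients come from earlier work. Equation \ref{idea} is the classical reduction of poles, as in \cite{leray}. Scott uses it to track the residue, and the functions $\log|y|$ and $y^{1-i}$ belong to the sheaf that he proposes in \cite[\S6.2]{scott}. Laurent series, cut-off polar forms, and the cancellation between the two sides of $Z$ in Section 4 are also in his paper. For $k=1$, Proposition \ref{split} is the splitting used by M\u{a}rcu\c{t} and Osorno Torres \cite[\S2]{mo}, and our proof of the classification is modeled on their Moser argument for top-degree $b$-forms. They also note the lowest-degree case of Lemma \ref{compare} for $k=1$, but they deduce naturality from a characterization by regularized integrals. Later accounts of the cohomology either follow Scott's exact sequences \cite{klaasse,sadegh} or treat more general algebroids using twisted coefficients \cite{bw}. The equivariant classification in \cite{mp} assumes that all $k+1$ classes agree.

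\section{Preliminaries}

In this section we fix notation and recall the objects defined in \cite{scott}. Manifolds have no boundary, and hypersurfaces are embedded and closed as subsets. Neither is assumed compact or connected unless we say so.

\subsection{Notation}
Let $Z$ be an oriented hypersurface of an oriented $n$-manifold $M$. We write $\tau|_Z$ for the pullback of a form $\tau$ to $Z$. A {\bf defining function} is a smooth function $y$ on a neighborhood of $Z$ whose zero set is $Z$ and whose differential is nonzero along $Z$. It is {\bf positive} if $dy$ followed by the orientation of $Z$ gives the orientation of $M$. The ratio of two defining functions is smooth and nowhere zero.

Let $\pi$ be a smooth retraction of a neighborhood of $Z$ onto $Z$. For any defining function $y$, the map $(y,\pi)$ identifies a neighborhood $U$ of $Z$ with an open set $\{(t,z):|t|<r(z)\}\subseteq\mathbb{R}\times Z$. We call $U$ a {\bf collar}; it can be taken inside any given neighborhood of $Z$. Choose $\chi\in C^\infty(M)$ supported in $U$ and equal to $1$ near $Z$, and put
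\[
f_1(t)=\log|t|,\qquad f_i(t)=\frac{t^{1-i}}{1-i}\quad(i\ge2),\qquad F_i=\chi\,f_i(y).
\]
Then $F_i$ is smooth on $M\setminus Z$, and $dF_i=dy/y^i$ near $Z$. Products of $F_i$ or $dF_i$ with forms on $U$ are extended by zero.

\subsection{Definitions}
\begin{definition}
For $k\ge1$, a {\bf $b^k$-manifold} $(M,Z,j_Z)$ consists of $M$ and $Z$ as above and the class $j_Z$ of a positive defining function modulo functions vanishing to order $k$ on $Z$. We write $y\in j_Z$ if $y$ is a defining function in this class. A {\bf $b^k$-map} to $(M',Z',j_{Z'})$ is a smooth map $\varphi:M\to M'$ with $\varphi^{-1}(Z')=Z$ such that $y'\circ\varphi\in j_Z$ for $y'\in j_{Z'}$.
\end{definition}

\begin{definition}
Let $y\in j_Z$. A {\bf $b^k$-form} is a smooth form on $M\setminus Z$ that near $Z$ equals
\begin{equation}\label{bkform}
\frac{dy}{y^k}\wedge\alpha+\sigma,
\end{equation}
with $\alpha$ and $\sigma$ smooth across $Z$. These forms make up a complex $(\bO^*(M),d)$, with cohomology $\bH^*(M)$.
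\end{definition}

Equivalently, $b^k$-forms are the sections of the exterior algebra of the $b^k$-cotangent bundle, which has the frame $dy/y^k,dx_2,\dots,dx_n$ in coordinates $(y,x_2,\dots,x_n)$. The choice of $y\in j_Z$ does not matter, by the case $i=k$ of the next remark.

\begin{remark}\label{smoothdiff}
If $y,y'\in j_Z$ and $1\le i\le k$, then $f_i(y')-f_i(y)$ is smooth across $Z$.
\end{remark}
\begin{proof}
Write $y'=uy$, where $u$ is nowhere zero and $u-1$ is divisible by $y^{k-1}$. For $i=1$ the difference is $\log|u|$. For $i\ge2$ it is $(u^{1-i}-1)f_i(y)$, and $u^{1-i}-1$ is divisible by $u-1$.
\end{proof}

\section{De Rham Theory and Potentials of $b^k$-Forms}

In this section we compute $\bH^*(M)$ using a choice of $y\in j_Z$, $\pi$ and $\chi$, and then show that the choice leaves no trace in cohomology.

\subsection{Splitting the Complex}
\begin{proposition}\label{split}
Every $\omega\in\bO^p(M)$ can be written in exactly one way as
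\begin{equation}\label{decomp}
\omega=\beta+\sum_{i=1}^k dF_i\wedge\pi^*\alpha_{-i},\qquad \beta\in\Omega^p(M),\quad\alpha_{-i}\in\Omega^{p-1}(Z).
\end{equation}
The rule $[\omega]\mapsto([\beta],[\alpha_{-1}],\dots,[\alpha_{-k}])$ defines an isomorphism
\[
\Phi:\bH^p(M)\to H^p(M)\oplus\big(H^{p-1}(Z)\big)^k.
\]
\end{proposition}
\begin{proof}
In Equation \ref{bkform} we may discard the part of $\alpha$ that contains $dy$. Taylor's formula in $y$ then gives $\alpha=\sum_{i=1}^k y^{k-i}\pi^*\alpha_{-i}+y^k\rho$ with $\rho$ smooth, so $\omega-\sum dF_i\wedge\pi^*\alpha_{-i}$ is smooth on $M$. For uniqueness, suppose that $\omega=0$ in Equation \ref{decomp}. Contraction with $y^k\partial_y$ shows that $\sum y^{k-i}\pi^*\alpha_{-i}$ is divisible by $y^k$. Hence every $\alpha_{-i}$ vanishes, and so does $\beta$.

Every tuple $(\beta,\alpha_{-1},\dots,\alpha_{-k})$ defines a $b^k$-form, and $d$ sends it to $(d\beta,-d\alpha_{-1},\dots,-d\alpha_{-k})$. The complex is therefore the direct sum of $\Omega^*(M)$ and $k$ shifted copies of $\Omega^*(Z)$.
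\end{proof}

\subsection{Potentials}
When $\omega$ is closed, the $i$th term of Equation \ref{decomp} is the differential of $F_i\,\pi^*\alpha_{-i}$. We now describe such primitives without fixing $y$, $\pi$ or $\chi$.

\begin{definition}
Let $1\le i\le k$ and $a\in H^{p-1}(Z)$. An {\bf $i$-potential} for $a$ is a smooth form $\lambda$ on $M\setminus Z$ that near $Z$ equals $f_i(y)\tau$, for some $y\in j_Z$ and some closed form $\tau$ on a neighborhood of $Z$ with $[\tau|_Z]=a$.
\end{definition}

Near $Z$ we have $d\lambda=y^{-i}dy\wedge\tau$, so $d\lambda$ is a closed $b^k$-form, although $\lambda$ need not be a $b^k$-form.

\begin{lemma}\label{compare}
The class $s_i(a):=[d\lambda]\in\bH^p(M)$ is the same for all $i$-potentials $\lambda$ for $a$.
\end{lemma}
\begin{proof}
Let $\lambda$ and $\lambda'$ equal $f_i(y)\tau$ and $f_i(y')\tau'$ near $Z$. A collar deformation retracts onto $Z$, so $\tau'-\tau=d\gamma$ on a collar (with $\gamma=0$ if $p=1$). Take $\chi$ supported in this collar. The form $\lambda'-\lambda-d(F_i\gamma)$ is a primitive of $d\lambda'-d\lambda$, and near $Z$ it equals
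\[
\big(f_i(y')-f_i(y)\big)\tau'-\frac{dy}{y^i}\wedge\gamma.
\]
By Remark \ref{smoothdiff} it is a $b^k$-form.
\end{proof}

Following Scott, a {\bf Laurent series} of a closed $b^k$-form is an expression $\omega=\sum_{i=1}^k y^{-i}dy\wedge\tau_i+\sigma$ near $Z$, with $y\in j_Z$, $\sigma$ smooth, and each $\tau_i$ smooth and closed. Equation \ref{decomp} provides one. He defines the last $k$ entries of Equation \ref{LL} to be the classes $[\tau_i|_Z]$.

\begin{theorem}\label{canonical}
The isomorphism $\Phi$ is independent of $y\in j_Z$, $\pi$ and $\chi$, and it commutes with pullback by $b^k$-maps. For every Laurent series of a closed form $\omega$, the last $k$ entries of $\Phi[\omega]$ are the classes $[\tau_i|_Z]$.
\end{theorem}
\begin{proof}
The inverse of $\Phi$ is $(b,a_1,\dots,a_k)\mapsto b+\sum s_i(a_i)$, which involves no choices. A $b^k$-map $\varphi$ pulls an $i$-potential for $a$ back to an $i$-potential for $(\varphi|_Z)^*a$, so this inverse commutes with pullback. Given a Laurent series, use its $y$ and take $\chi$ supported where the series is defined. Then $F_i\tau_i$ is an $i$-potential for $[\tau_i|_Z]$, and $\omega-\sum d(F_i\tau_i)$ is smooth and closed. Thus $[\omega]=b+\sum s_i([\tau_i|_Z])$ for some $b\in H^p(M)$.
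\end{proof}

\section{Liouville Volume and the Smooth Part}

Scott defines the first entry of Equation \ref{LL} by regularized integrals. In this section we check that it equals $[\beta]$.

\begin{definition}
For a compactly supported $b^k$-form $\xi$ of top degree and a positive $y\in j_Z$, let $\vol_{y,\epsilon}(\xi)$ be the integral of $\xi$ over $M\setminus\{|y|<\epsilon\}$. If $\vol_{y,\epsilon}(\xi)=P(1/\epsilon)+o(1)$ as $\epsilon\to0^+$ for a polynomial $P$, then $P(0)$ is the {\bf Liouville volume} of $\xi$. The {\bf smooth part} of a closed $\omega\in\bO^p(M)$ is the class $[\omega_{\sm}]\in H^p(M)$ such that $\int_M\omega_{\sm}\wedge\eta$ is the Liouville volume of $\omega\wedge\eta$ for every closed, compactly supported $\eta\in\Omega^{n-p}(M)$.
\end{definition}

By Poincar\'e duality there is at most one such class. The next proposition shows that it exists.

\begin{proposition}\label{volume}
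Let $\omega$ and $\eta$ be as in the definition, write $\omega$ as in Equation \ref{decomp}, and put $c_i=\int_Z\alpha_{-i}\wedge\eta|_Z$. Then
\[
\vol_{y,\epsilon}(\omega\wedge\eta)=\int_M\beta\wedge\eta+\sum_{i\ \mathrm{even}}\frac{2c_i}{i-1}\,\epsilon^{1-i}+o(1).
\]
In particular $[\omega_{\sm}]=[\beta]$.
\end{proposition}
\begin{proof}
The form $\theta_i=\chi\,\pi^*\alpha_{-i}\wedge\eta$ has compact support in $U$, so we may regard it as a form on $\mathbb{R}\times Z$. The support of $d\theta_i$ is compact and misses $Z$. Hence $\int_{\{t\}\times Z}\theta_i=c_i$ for small $|t|$. Since $(\omega-\beta)\wedge\eta=\sum d(f_i(y)\theta_i)$, Stokes' theorem gives, for small $\epsilon$,
\[
\vol_{y,\epsilon}(\omega\wedge\eta)=\vol_{y,\epsilon}(\beta\wedge\eta)+\sum_{i=1}^k c_i\big(f_i(-\epsilon)-f_i(\epsilon)\big).
\]
The first term tends to $\int_M\beta\wedge\eta$. The function $f_i$ is even for odd $i$ and odd for even $i$, which gives the formula.
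\end{proof}

Thus $\Phi$ is the Liouville--Laurent decomposition. By Proposition \ref{split} and Theorem \ref{canonical}, Equation \ref{LL} is a well-defined, canonical and natural isomorphism in every degree, on every $b^k$-manifold.

\section{Poisson Structures of $b^k$-Type}

In this section $M$ is a compact oriented surface and $Z$ is an oriented hypersurface. We classify Poisson structures by inserting the primitives $F_i\,\pi^*\alpha_{-i}$ directly into Moser's equation.

\begin{definition}
Let $\Pi$ be a Poisson structure on $M$ that is dual to a symplectic form $\omega$ on $M\setminus Z$. It is {\bf of $b^k$-type} if $\omega$ is a nondegenerate $b^k$-form for some $j_Z$; that is, if $y^k\omega$ extends to an area form near $Z$ for a positive $y\in j_Z$. It is {\bf positively oriented} if this area form is positive.
\end{definition}

At points of $Z$ we have $y^k\omega=dy\wedge\pi^*\alpha_{-k}$. The last condition therefore says that $\alpha_{-k}$ is positive on $Z$, which is how it is phrased in \cite{scott}.

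\begin{theorem}\label{main}
Let $\Pi$ and $\Pi'$ be positively oriented Poisson structures of $b^k$-type on $(M,Z)$. Decompose their dual forms $\omega$ and $\omega'$ as in Equation \ref{LL}, relative to jets $j_Z$ and $j_Z'$ that need not be equal. Suppose that
\[
[\omega_{\sm}]=[\omega'_{\sm}]\in H^2(M)\qquad\text{and}\qquad[\alpha_{-1}]=[\alpha'_{-1}]\in H^1(Z).
\]
Then some diffeomorphism of $M$, isotopic to the identity through diffeomorphisms preserving $Z$, carries $\Pi$ to $\Pi'$.
\end{theorem}

\begin{proof}
Choose positive $y\in j_Z$ and $y'\in j'_Z$. Write $\omega$ and $\omega'$ as in Equation \ref{decomp}, using the same $\pi$ and $\chi$ for both, so that $F_i'=\chi f_i(y')$. By the hypothesis and Proposition \ref{volume}, there are $\nu\in\Omega^1(M)$ and $g\in C^\infty(Z)$ with $\beta'-\beta=d\nu$ and $\alpha'_{-1}-\alpha_{-1}=dg$. All $1$-forms on $Z$ are closed, so on $M\setminus Z$ we have $\omega'-\omega=d\mu$, where
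\[
\mu=\nu+(F_1'-F_1)\,\pi^*\alpha'_{-1}-(\pi^*g)\,dF_1+\sum_{i=2}^k\big(F_i'\,\pi^*\alpha'_{-i}-F_i\,\pi^*\alpha_{-i}\big).
\]
Because $y'/y$ is smooth and positive, $F_1'-F_1$ is smooth across $Z$, and so are $y^{k-1}F_i$ and $y^{k-1}F_i'$ for $2\le i\le k$. Near $Z$, therefore,
\[
y^k\mu=y\rho-(\pi^*g)\,y^{k-1}dy
\]
with $\rho$ smooth. In particular $y^k\mu$ is smooth and $(y^k\mu)|_Z=0$.

Define a vector field $v$ on $M\setminus Z$ by $\iota_v\omega=-\mu$. Near $Z$ this reads $\iota_v(y^k\omega)=-y^k\mu$, where $y^k\omega$ is an area form, so $v$ extends smoothly to $M$. It is tangent to $Z$, because $(y^k\omega)(v,w)=0$ for all $w\in TZ$.

Since $y^k\omega$ and $y'^k\omega'$ are positive area forms near $Z$, we have $\omega'=h\omega$ for a smooth, nowhere zero function $h$ on $M$ that is positive along $Z$. On a component of $M$ that misses $Z$, the area forms $\omega=\beta$ and $\omega'=\beta'$ have equal integrals, so $h$ is positive there too. Hence $h>0$ everywhere. For $0\le t\le1$ put
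\[
\omega_t=(1-t+th)\,\omega,\qquad v_t=\frac{v}{1-t+th}.
\]
As $M$ is compact, $v_t$ generates an isotopy $\varphi_t$, and it preserves $Z$ and $M\setminus Z$. On $M\setminus Z$,
\[
\frac{d}{dt}\varphi_t^*\omega_t=\varphi_t^*\big(d\iota_{v_t}\omega_t+\omega'-\omega\big)=\varphi_t^*(-d\mu+d\mu)=0.
\]
Thus $\varphi_1^*\omega'=\omega$. So $(\varphi_1)_*\Pi=\Pi'$ on $M\setminus Z$, and by continuity on all of $M$.
\end{proof}

\end{document}
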